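# Sampling Lyapunov weighted trajectories of smooth area-preserving maps in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Lyapunov weighted path sampling finds atypical trajectories, but it comes with no bound on the effort required. We introduce a sampler for the same kind of ensemble whose cost is provably polynomial in the trajectory length. It clones short arcs of initial conditions and halves them as they stretch. No noise is added, so the output is a true orbit. The guarantee holds for every smooth area-preserving map of the two-torus and every positive bias at which the generalized Lyapunov exponent is positive. Uniform hyperbolicity, ergodicity and symbolic dynamics are not needed, and islands and tangencies are allowed. The result covers the standard map at every kick strength for all biases $\alpha>1$, and at strong kicks for an interval of smaller biases as well. The normalization of the ensemble is obtained with controlled relative error.

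## I. Introduction

The stretching experienced by a finite trajectory depends strongly on its initial condition, and the most unstable trajectories may occupy an exponentially small part of phase space. Geiger and Dellago [1] proposed to reach them by weighting each trajectory with the exponential of a chaos indicator and sampling the resulting ensemble with shooting moves. They showed numerically that this finds atypical orbits in several systems, starting with the standard map. They did not bound the work needed to draw one trajectory from the ensemble.

Two families of methods address this task. Lyapunov weighted dynamics [2,3] and related cloning schemes [4,5] need randomness to separate the clones. For a deterministic system they perturb the dynamics or the copies, and therefore sample pseudo-orbits. Metropolis methods keep true orbits. Building on precision shooting [6], Leitão, Lopes and Altmann adapted the displacement to the stretching of the current trajectory and observed polynomial costs [7,8]. They derived the scaling for the tent map by a random-walk argument, and measured it in other systems. For escape times in a mixed phase space, they later found that the acceptance rate of their proposal collapses [9]. To our knowledge, no sampler of this ensemble has been proved efficient for the standard map, or for any general class of maps with mixed phase space.

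Here we construct such a sampler. A walker is an interval of initial conditions, that is, an initial condition of which only some binary digits have been chosen. New digits are drawn when the dynamics begins to resolve them, and the walker is rewarded for each digit it uses. Copies of a walker separate because they draw different digits. We prove that polynomially many walkers suffice to produce a trajectory with the required distribution, up to any prescribed error in total variation.

Several ingredients are borrowed. The subdivision of curves comes from Yomdin [10]. The distinction between expanding and neutral periods comes from Buzzi, Crovisier and Sarig [11] and Burguet [12]. The joining of hyperbolic segments follows Katok [13], and the variance estimate is of a standard type [14]. The growth estimate inside our proof is close in spirit to results on strong positive recurrence and volume growth for surface diffeomorphisms [15–17]. Those works do not give sampling algorithms, and we prove the estimate we need directly. Our contribution is the algorithm and its guarantee.

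Section II describes the stretching of arcs. Section III defines the ensemble and explains why ordinary shooting stalls. The algorithm and the theorem are given in Sec. IV. Section V completes the proof and treats the standard map, and Sec. VI discusses the limits of the result.

## II. Lyapunov instability of points and arcs

Let $f$ be a $C^\infty$ area-preserving diffeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. We define the finite time Lyapunov exponent and the maximal growth rate by

$$
\lambda_t(x)=\frac1t\ln\|Df^t(x)\|,\qquad
\Lambda=\lim_{t\to\infty}\max_x\lambda_t(x)=\inf_t\max_x\lambda_t(x).
$$

The operator norm removes any dependence on an initial displacement. Area preservation gives $\|Df^t\|\ge1$ and $\|(Df^t)^{-1}\|=\|Df^t\|$.

The method has three parameters: an order $r\ge5$, a block length $b\ge1$, and a small length $\epsilon$. Put $g=f^b$ and $L=\max\|Dg\|$. The letter $C$ denotes constants that may depend on $f$, the bias and these parameters, but not on times, arcs or the number of walkers.

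An *arc* is a smooth map $\sigma:[-1,2]\to\mathbb T^2$. Only $[0,1]$ is used by the algorithm; the margins are needed in Sec. V C. Norms $\|\sigma^{(j)}\|$ are suprema over $[-1,2]$. The *measured speed* of an arc is

$$
V(\sigma)=\max_{1\le j\le r-1}|\sigma'(j/r)|.
$$

We call $\sigma$ *admissible* if $V(\sigma)\le\epsilon$ and $\|\sigma^{(r)}\|\le\epsilon$. A polynomial of degree at most $r-2$ is determined by its values at the $r-1$ nodes. Taylor's formula for $\sigma'$ therefore gives a constant $c=c(r)\ge1$ such that every admissible arc satisfies

$$
\|\sigma^{(j)}\|\le c\epsilon,\qquad 1\le j\le r. \tag{1}
$$

By the chain rule, $(g\circ\sigma)^{(j)}=Dg\,\sigma^{(j)}+O(\epsilon^2)$, with a constant depending only on $g$ and $r$. We fix $\epsilon<1/(6c)$ so small that

$$
\|(g\circ\sigma)^{(r)}\|\le2L\epsilon,\qquad
\|(g\circ\sigma)^{(j)}\|\le2cL\epsilon\quad(1\le j\le r) \tag{2}
$$

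for all admissible arcs.

To *halve* an arc means to replace it by $\sigma(s/2)$ and $\sigma((1+s)/2)$. This divides $j$th derivatives by $2^j$. Set

$$
q_-=\max\{3,\lceil r^{-1}\log_2(2L)\rceil\},\qquad
q_+=\max\{q_-,\lceil\log_2(2cL)\rceil\}.
$$

The *children* of an admissible arc $\sigma$ are obtained as follows. Halve $g\circ\sigma$ exactly $q_-$ times, and then keep halving each piece until its measured speed is at most $\epsilon$. By Eq. (2), every child is admissible and results from $q\in[q_-,q_+]$ halvings. We call $q$ its *depth*. The dyadic intervals of the children tile $[0,1]$.

A *path* of length $n$ is a sequence $\gamma=(\sigma_0,\dots,\sigma_n)$ in which $\sigma_0$ is admissible and $\sigma_m$ is a child of $\sigma_{m-1}$, of depth $q_m$. Write $Q(\gamma)=q_1+\dots+q_n$. The last arc is the image under $g^n$ of a dyadic interval $I(\gamma)$ of $\sigma_0$, of length $2^{-Q(\gamma)}$. For fixed $\sigma_0$ and $n$, these intervals tile $[0,1]$.

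## III. Lyapunov weighted trajectory ensemble

We use the ensemble of Ref. [1] in its version with finite time Lyapunov exponents, and with the area as the stationary distribution:

$$
\rho_t(x)=\frac{e^{\alpha t\lambda_t(x)}}{Z_t},\qquad
Z_t=Z_t(\alpha)=\int_{\mathbb T^2}\|Df^t(x)\|^\alpha\,dx. \tag{3}
$$

Unless stated otherwise, $\alpha>0$. The generalized Lyapunov exponent, and an auxiliary rate, are

$$
P(\alpha)=\limsup_{t\to\infty}\frac1t\ln Z_t,\qquad
P_*=\max\{P(\alpha),(\alpha-1)\Lambda\}.
$$

The function $P$ is convex, with $P(0)=0$ and $0\le P(\alpha)\le\alpha\Lambda$.

Ordinary shooting is exponentially slow in this ensemble. Suppose that a random time slice is displaced by a symmetric random vector whose density on the torus is at most $\Gamma$. Since $f$ preserves area, the proposal density for the new initial condition is symmetric and also at most $\Gamma$. The mean Metropolis acceptance rate in equilibrium is then at most

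$$
\frac{\Gamma}{Z_t}\iint\min\{\|Df^t(x)\|^\alpha,\|Df^t(x')\|^\alpha\}\,dx\,dx'
\le\Gamma\,\frac{Z_t(\alpha/2)^2}{Z_t(\alpha)}. \tag{4}
$$

Under the hypothesis of the theorem below, this is at most $\Gamma e^{-t[P(\alpha)-2P(\alpha/2)]+o(t)}$. The bracket is positive unless $P$ is linear on $[0,\alpha]$. The bound covers the Gaussian displacements used for the standard map in Ref. [1], though not the exponentially small ones of Refs. [6–8].

Our method works with paths of arcs. An interval of length $2^{-Q}$ on which the stretching is of order $2^Q$ contributes about $2^{(\alpha-1)Q}$ to $Z_t$. Accordingly, let

$$
N_n=\sup_{\sigma_0}\ \sum_{\gamma}2^{(\alpha-1)Q(\gamma)},
$$

where the sum runs over the paths of length $n$ from $\sigma_0$. We have $N_{m+n}\le N_mN_n$, so $p=\lim n^{-1}\ln N_n=\inf n^{-1}\ln N_n$ exists. Define

$$
u_n=N_ne^{-pn},\qquad z_n=Z_{bn}e^{-pn}.
$$

Then $u_n\ge1$, and for every $\kappa>0$ there is $C_\kappa\ge1$ with $u_n\le C_\kappa e^{\kappa n}$.

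**Lemma 1.** *We have $z_n\le Cu_n$ and $p\ge bP_*$.*

*Proof.* For a unit vector $v$, the segment $\sigma_0(s)=x+\epsilon sv$ is admissible. Equation (1), applied to the last arc of a path $\gamma$, gives

$$
|Dg^n(\sigma_0(s))v|\le c\,2^{Q(\gamma)}\qquad\text{for }s\in I(\gamma). \tag{5}
$$

Integrating over $s$ and $x$ yields $\int|Dg^nv|^\alpha dx\le c^\alpha N_n$. For the coordinate vectors $e_1,e_2$ we have

$$
\|Dg^n\|^\alpha\le2^{\alpha/2}\big(|Dg^ne_1|^\alpha+|Dg^ne_2|^\alpha\big). \tag{6}
$$

Hence $Z_{bn}\le CN_n$. For $n=\lfloor t/b\rfloor$, the norms $\|Df^t\|$ and $\|Dg^n\|$ differ by a bounded factor, so $p\ge bP(\alpha)$.

If $\alpha>1$, choose $x$ and $v$ with $|Dg^n(x)v|\ge e^{bn\Lambda}$. By Eq. (5), the path containing $s=0$ alone gives $N_n\ge(e^{bn\Lambda}/c)^{\alpha-1}$. Thus $p\ge b(\alpha-1)\Lambda$. ∎

## IV. Sampling trajectories by cloning arcs

Let $n=\lfloor t/b\rfloor$. Start $M$ independent walkers. Each is a segment $x+\epsilon sv$, with $x$ uniform on the torus and $v$ uniform in $\{e_1,e_2\}$. A walker stores $x$, $v$ and its current dyadic interval.

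**Stages $1,\dots,n$.** Each walker applies $g$ to its arc and performs the halvings of Sec. II, keeping one half at random each time. It thus reaches a given child of depth $q$ with probability $2^{-q}$. It receives the weight $W=2^{\alpha q}$. Then $M$ walkers are drawn independently from the population, with probabilities proportional to these weights.

**Stage $n+1$.** Each walker draws $s$ uniformly from its interval, of length $2^{-Q}$, and sets $y=x+\epsilon sv$. It receives the weight

$$
W=2^{1-\alpha Q}\,\|Df^t(y)\|^\alpha\,
\frac{|Dg^n(y)v|^\alpha}{|Dg^n(y)e_1|^\alpha+|Dg^n(y)e_2|^\alpha}. \tag{7}
$$

One of the points $y$ is selected with probability proportional to its weight and returned as $Y$. The algorithm also returns $\hat Z$, the product over all stages of the population mean of the weights.

A speed test requires $r-1$ orbits with their tangent vectors, recomputed from time zero. Each stage involves a bounded number of tests per walker. The total cost is therefore $O(Mt^2)$ evaluations of $f$ and $Df$, and as many arithmetic operations. We count these as exact operations on real numbers.

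**Theorem.** *Let $f$ be a $C^\infty$ area-preserving diffeomorphism of $\mathbb T^2$, and let $\alpha>0$ satisfy $P_*>0$. Then $P(\alpha)=P_*$, and there is $\nu\ge0$ such that*

$$
C^{-1}t^{-\nu}\le Z_t\,e^{-tP(\alpha)}\le Ct^\nu\qquad(t\ge1). \tag{8}
$$

*Take $r\ge5$ with $r>2\Lambda/P_*$, then $b$ sufficiently large, and then $\epsilon$ as in Sec. II. For any $\nu$ satisfying Eq. (8), any $t\ge1$ and any $0<\Delta\le1$, a population of*

$$
M\ge C\,t^{6\nu+1}\Delta^{-2}
$$

*walkers guarantees the following.*

1. *The law of $Y$ is within total variation distance $\Delta$ of $\rho_t$.*
2. *The estimate $\hat Z$ is unbiased, and $\mathbb E(\hat Z/Z_t-1)^2\le\Delta^2$.*

*The cost is thus $O(t^{6\nu+3}\Delta^{-2})$.*

For $\alpha>1$, the hypothesis says only that $\Lambda>0$. For $0<\alpha\le1$, it says that $Z_t$ grows exponentially. We first reduce the theorem to bounds on $u_n$ and $z_n$.

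**Lemma 2.** *Let $U=\max_{m\le n}u_m$. Conclusions 1 and 2 hold whenever $M\ge C(n+1)U^4z_n^{-2}\Delta^{-2}$.*

*Proof.* Consider first a single walker without resampling. It follows $\gamma$ with probability $|I(\gamma)|$. Its final parameter $s$ is therefore uniform on $[0,1]$ and independent of $(x,v)$, so $(y,v)$ is uniform. In the product of its weights, the powers $2^{\alpha Q}$ cancel, and the average over $v$ leaves $\|Df^t(y)\|^\alpha$. For bounded $\psi$, the expectation of this product times $\psi(y)$ is thus $Z_t\int\psi\rho_t$. All weights are bounded by $C$; for the last stage this follows from Eqs. (5) and (6).

Let $\hat Z_k$ be the product of the first $k$ mean weights, with $\hat Z_0=1$. Fix $\ell\le n+1$. For a walker $\xi$ that has completed the move of stage $k$, let $\Psi_k(\xi)$ be the expected product of its weights in stages $k+1,\dots,\ell$, without resampling. Put

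$$
X_k=\hat Z_{k-1}\,\frac1M\sum_{i=1}^MW_k^i\,\Psi_k(\xi_k^i),
$$

and let $X_0$ be the expected product of all $\ell$ weights of a single walker. Given the previous stages, the $M$ summands are independent and identically distributed, and the conditional mean of $X_k$ is $X_{k-1}$. So $X_k$ is a martingale ending at $\hat Z_\ell$. Taking $\ell=n+1$ and inserting $\psi(y)$ at the last stage, the same argument gives

$$
\mathbb E[\hat Z\,\psi(Y)]=Z_t\int\psi\rho_t. \tag{9}
$$

By the definition of $N_m$, and since $p\ge0$, we have $W_k\Psi_k\le C_1Ue^{p(\ell-k)}$. Write $m_k=e^{-2pk}\,\mathbb E\hat Z_k^2$. Summing the variances of the martingale increments gives

$$
e^{-2p\ell}\operatorname{Var}\hat Z_\ell\le\frac{C_1^2U^2}{M}\sum_{k<\ell}m_k. \tag{10}
$$

For $\ell\le n$ we also have $e^{-p\ell}\,\mathbb E\hat Z_\ell\le U$. If $M\ge2C_1^2(n+1)U^2$, induction on $\ell$ therefore yields $m_\ell\le2U^2$ for all $\ell\le n$. This condition on $M$ follows from the assumed one, because $z_n\le CU$.

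Now use Eq. (10) with $\ell=n+1$, together with $Z_t\ge z_ne^{pn}/C$. We obtain

$$
\operatorname{Var}(\hat Z/Z_t)\le\frac{C(n+1)U^4}{Mz_n^2}\le\Delta^2.
$$

Finally, for $|\psi|\le1$, Eq. (9) gives

$$
\Big|\mathbb E\psi(Y)-\int\psi\rho_t\Big|=\big|\mathbb E[(1-\hat Z/Z_t)\psi(Y)]\big|\le\Delta.\qquad∎
$$

## V. Results

It remains to bound $u_n$ above and $z_n$ below by powers of $n$. Subexponential bounds would not suffice. We show that poorly stretched arcs carry little weight, and that the remaining parts of paths can be joined into true orbits.

In this section, the *weight* of a path of length $n$ is $2^{(\alpha-1)Q}e^{-pn}$. The weight of a family of paths from one arc is the sum of their weights. We repeatedly use the following product rule. Suppose that paths are cut at fixed times, and that each portion belongs to a family whose weight is bounded uniformly in its starting arc. Then the total weight is at most the product of these bounds.

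### A. Irregular arcs

Call an admissible arc *regular* if $|\sigma'|\ge\epsilon/8$ on $[0,1]$, and *irregular* otherwise.

**Lemma 3.** *If $r>2\Lambda/P_*$ and $b$ is sufficiently large, the irregular children of any admissible arc have total weight at most $e^{-1}$.*

*Proof.* There are $2^{q_-}\le8L^{1/r}$ pieces of depth $q_-$. Let $\tau$ be one of them, and consider an irregular child of depth $q=q_-+j$ inside it, with $j\ge1$. The piece from which this child was obtained by the last halving failed the speed test. In the parameter of $\tau$, that piece is a dyadic interval $\hat I$ of length $2^{1-j}$, and it contains points $s,s'$ with

$$
|\tau'(s)|<2^j\epsilon/8,\qquad|\tau'(s')|>2^j\epsilon/2. \tag{11}
$$

Let $\pi$ be the Taylor polynomial of $\tau'$ at $0$ of degree $r-2$. Since $\|\tau^{(r)}\|\le\epsilon$, we have $|\tau'-\pi|\le\epsilon/24$ on $[0,1]$. The polynomial $|\pi|^2-4^j\epsilon^2/16$ therefore changes sign inside $\hat I$. Its degree is less than $2r$, so there are at most $4r$ irregular children for each $\tau$ and $j$. The total number of irregular children is at most $8L^{1/r}(1+4rq_+)$.

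Their depths are also restricted. In the parameter of $g\circ\sigma$, the two points in Eq. (11) are at distance at most $2^{1-q}$, and their speeds differ by more than $\tfrac38 2^q\epsilon$. The bound on the second derivative in Eq. (2) gives $4^q\le32cL/3$. Including the case $q=q_-$, every irregular child satisfies $2^q\le8(cL)^{1/2}$.

With $a=\max\{\alpha-1,0\}$, the sum of $2^{(\alpha-1)q}$ over the irregular children is thus at most

$$
G=8L^{1/r}(1+4rq_+)\big(8\sqrt{cL}\,\big)^a.
$$

For fixed $r$ and $b\to\infty$, we have $\ln G=b\Lambda(1/r+a/2)+o(b)$. Now $\Lambda/r<P_*/2$ and $a\Lambda\le P_*$. For large $b$, Lemma 1 therefore gives $G\le e^{bP_*-1}\le e^{p-1}$. ∎

The parameters $r,b,\epsilon$ are fixed from now on.

### B. Gaps and safe times

In one step along a path, the minimum of $|\sigma'|$ on $[0,1]$ drops by at most the factor $B=2^{q_+}L$. Put

$$
H=12\log_2B,\qquad\theta=\frac1{2H+3},\qquad\kappa=\frac\theta8.
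$$

Choose an integer $\ell_0\ge1$ so large that $C_\kappa\sum_{\ell>\ell_0}e^{-\ell/2}\le\kappa$, and set $A=8cB^{\ell_0}$.

A *gap* is a maximal run of consecutive irregular arcs in a path. Its length is the number of arcs in it, and it is *long* if this length exceeds $\ell_0$. A time is *safe* if its arc is regular and its distance from every long gap exceeds $H$ times the length of that gap.

A path of length $n$ is *tempered* if

$$
\min_{[0,1]}|\sigma_m'|\ge\frac{\epsilon}{R_m},\qquad
R_m=A\,2^{d_m/12},\qquad d_m=\min\{m,n-m\}, \tag{12}
$$

for all $0\le m\le n$. The portion of a path between two safe times is tempered. Indeed, in a gap of length $\ell$ the speed is at least $\epsilon B^{-\ell}/8$. For a short gap, $B^\ell\le B^{\ell_0}$. For a long one, $d_m>H\ell$ implies $B^\ell\le2^{d_m/12}$.

A *passage* is a portion of a path with no safe time in its interior, each of whose ends is a safe time or an end of the path.

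**Lemma 4.** *The paths of length $n$ from a given arc that can occur as passages have total weight at most $E_n=Ce^{-\theta n/4}$.*

*Proof.* No gap extends across a safe time, so the gaps of a passage are gaps of the whole path. Let $T$ be the total length of its long gaps.

A regular time in the interior of the passage is unsafe. It therefore lies within $H\ell$ of some long gap of length $\ell$. That gap belongs to the passage, since otherwise a safe end of the passage would be closer to it. Moreover, a time in a short gap lies within $\ell_0$ of a regular time or of an end of the passage. Hence every time is within $\ell_0$ of an end, or within $H\ell+\ell_0$ of a long gap of length $\ell$. Counting times gives $n+1\le2\ell_0+2+(2H+3)T$, that is,

$$
T\ge\theta(n-2\ell_0-1). \tag{13}
$$

Fix the positions and lengths of the long gaps, and let $k$ be their number. At least $T-1$ steps lead to arcs in these gaps, and each contributes a factor at most $e^{-1}$ by Lemma 3. The other steps form at most $k+1$ runs, to which we apply $u_m\le C_\kappa e^{\kappa m}$. By Eq. (13), the weight is at most

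$$
e^{1-T}C_\kappa^{k+1}e^{\kappa n}\le C\,e^{(\kappa-\theta/2)n}\,C_\kappa^k\,e^{-T/2}.
$$

A gap is determined by its first time and its length. The sum of $C_\kappa^ke^{-T/2}$ over all arrangements is therefore at most

$$
\Big(1+C_\kappa\sum_{\ell>\ell_0}e^{-\ell/2}\Big)^{n+1}\le e^{\kappa(n+1)}.
$$

Since $2\kappa-\theta/2=-\theta/4$, the claim follows. ∎

### C. Joining tempered paths

To *mark* a path is to choose a point of $I(\gamma)$. This determines parameters $s_m\in[0,1]$ and *states* $(x_m,v_m)$, where

$$
x_m=\sigma_m(s_m),\qquad v_m=\sigma_m'(s_m)/\epsilon.
$$

They satisfy $x_m=g(x_{m-1})$ and $Dg(x_{m-1})v_{m-1}=2^{q_m}v_m$.

Partition $\mathbb T^2\times\{|v|\le c\}$ into finitely many cells of diameter at most $\delta$, and let $J$ be their number. A *loop* is a tempered path that can be marked so that its first and last states lie in the same cell.

**Lemma 5.** *If $\delta$ is sufficiently small, then for every $n$ and every admissible $\sigma_0$:*

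*(a) the tempered paths of length $n$ from $\sigma_0$ have total weight at most $Cz_n$;*

*(b) the loops of length $n$ from $\sigma_0$ have total weight at most $C$.*

*Proof.* The case $n=0$ is trivial. Let $\mathcal F$ be a family of tempered paths of length $n\ge1$ from $\sigma_0$, with one mark chosen for each. We consider sequences $(\gamma_1,\dots,\gamma_k)\in\mathcal F^k$. If $k>1$, we require all first and last states in $\mathcal F$ to lie in one cell. To each sequence we will attach a set of true orbits and estimate its contribution to $Z_{bkn}$.

*Coordinates.* For a marked tempered path, $1/R_m\le|v_m|\le R_m$. Let $h_m=h\,2^{-d_m/3}$, with $0<h<1$ to be chosen. Let $F_m$ be the matrix with the orthogonal columns

$$
h_m^2v_m,\qquad h_m^3\,v_m^\perp/|v_m|^2,
$$

where $v^\perp$ is $v$ rotated by a right angle. Then

$$
\det F_m=h_m^5,\qquad\|F_m\|\le R_mh_m^2,\qquad\|F_m^{-1}\|\le R_mh_m^{-3}.
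$$

The $m$th *box* is $x_m+F_m[-1,1]^2$, and it embeds in the torus for small $h$. In box coordinates, $g$ becomes

$$
\Phi_m(\zeta)=F_m^{-1}\big(g(x_{m-1}+F_{m-1}\zeta)-x_m\big),\qquad\Phi_m(0)=0.
$$

The matrix $D\Phi_m(0)$ is upper triangular. Its first diagonal entry is

$$
\mu_m=2^{q_m}(h_{m-1}/h_m)^2>5.
$$

By area preservation, the second has modulus $2^{-q_m}(h_{m-1}/h_m)^3\le1/4$. The off-diagonal entry is at most $CR_m^2h_m$ in modulus. Over the square, $D\Phi_m$ varies by at most $C\|F_m^{-1}\|\|F_{m-1}\|^2\le CR_m^3h_m$.

Thus $D\Phi_m$ differs entrywise from this diagonal matrix by at most

$$
\eta_m=CA^3h\,2^{-d_m/12}.
$$

We take $h$ so small that $\sum_m\eta_m\le1/100$ for every $n$, and also

$$
2^{q_++5}cA^3h^2<\epsilon. \tag{14}
$$

Since $h_0=h_n$, we have $\prod_m\mu_m=2^{Q(\gamma)}$.

*Junctions.* In a sequence, replace the last box of each path except $\gamma_k$ by the first box of the next path, which has data $x_0',F_0'$. This replaces $\Phi_n$ by

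$$
(F_0')^{-1}(x_n-x_0')+(F_0')^{-1}F_n\Phi_n.
$$

Both frames are built with the same $h$, from vectors of length in $[1/A,A]$ that differ by at most $\delta$. Also, $D\Phi_n$ is uniformly bounded. For sufficiently small $\delta\le Ah^2/2$, the constant term is therefore at most $1/100$, and $\eta_n$ increases by at most $1/100$. With this change, $\sum\eta_m\le1/50$ along each path.

*Orbits that follow the boxes.* Call a $C^1$ graph over $[-1,1]$ *horizontal* if it lies in the square and has slope at most $1$ in modulus. Each $\Phi_m$ maps a tangent vector $(1,\zeta_2')$ of such a graph to a vector whose first component is within $2\eta_m$ of $\mu_m$, and whose second has modulus less than $1$.

On the square, the second component of $\Phi_m$ has modulus at most $1/100+1/4+2/50<1$. On the left and right sides, the first component is below $-1$ and above $1$, respectively. The image of a horizontal graph therefore meets the next square in exactly one horizontal graph.

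Let $\mathcal B$ be the set of points whose orbits visit all the boxes of the sequence in order, and put $Q=\sum_iQ(\gamma_i)$. On each line $\zeta_2=\text{const}$ of the first box, $\mathcal B$ is an interval that is mapped onto a horizontal graph in the last box. The derivative of the final $\zeta_1$ with respect to the initial one is a product of factors in $[\mu_m-2\eta_m,\mu_m+2\eta_m]$. It therefore lies between $2^{Q-k}$ and $2^{Q+k}$.

Returning to the original coordinates, $\mathcal B$ has area at least $h^52^{-Q-k}$, and $\|Dg^{kn}\|\ge A^{-2}2^{Q-k}$ on $\mathcal B$. Hence

$$
\int_{\mathcal B}\|Dg^{kn}\|^\alpha dx\ge h^5A^{-2\alpha}\,2^{-(1+\alpha)k}\,2^{(\alpha-1)Q}. \tag{15}
$$

*Overlaps.* Suppose that a point belongs to the sets $\mathcal B$ of two sequences, whose $i$th entries are $\gamma$ and $\gamma'$. During the $i$th segment, its orbit stays within $2R_mh_m^2$ of both marked orbits. These therefore satisfy

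$$
|x_m-x_m'|\le4R_mh_m^2\qquad(0\le m\le n). \tag{16}
$$

Let $s_0,s_0'$ be the two marks on $\sigma_0$. Put $\beta_m=1/(2cR_m)$ and $D_m=2^{q_1+\dots+q_m}|s_0-s_0'|$, using the depths of $\gamma$. We claim that $D_0\le\beta_0$ implies $D_m\le\beta_m$ for all $m\le n$.

Otherwise, at the time $m$ just before the first violation,

$$
2^{-q_+-1}\beta_m\le D_m\le\beta_m.
$$

We have $x_m'=\sigma_m(s_m\pm D_m)$, and this parameter lies in $[-1,2]$. A lift of an admissible arc has diameter less than $1/2$, so distances along it can be computed in the plane. Equations (1) and (12) give

$$
|x_m-x_m'|\ge\frac{\epsilon D_m}{R_m}-\frac{c\epsilon D_m^2}{2}\ge\frac{\epsilon\,2^{-q_+-3}}{cR_m^2}.
$$

Since $R_m^3h_m^2\le A^3h^2$, this contradicts Eqs. (14) and (16). The claim is proved.

It follows that $|s_0-s_0'|\le\beta_0$ implies $|s_0-s_0'|<|I(\gamma)|/2$, and by symmetry also $|s_0-s_0'|<|I(\gamma')|/2$.

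For a given point, three different choices of the $i$th entry cannot have their marks in one window of length $\beta_0$. Their intervals have disjoint interiors, so the two outer marks are separated by at least the length of the middle interval. Yet each is less than half that length from the middle mark. There are thus at most $C_0=2\lceil2cA\rceil$ choices for each entry, and a point lies in at most $C_0^k$ of the sets $\mathcal B$.

*Summation.* Let $w$ be the weight of $\mathcal F$. Summing Eq. (15) over all sequences gives

$$
z_{kn}\ge h^5A^{-2\alpha}\Big(\frac{w}{2^{1+\alpha}C_0}\Big)^k. \tag{17}
$$

The case $k=1$ proves (a). For (b), let $\mathcal F$ consist of the loops belonging to one cell. By Lemma 1, $z_{kn}$ grows subexponentially in $k$. Equation (17) then forces $w\le2^{1+\alpha}C_0$. Summing over the $J$ cells proves (b). ∎

### D. Proof of the theorem

Mark every path of length $n$ at the midpoint of its interval. A path without safe times is a single passage.

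For any other path, start at the first safe time, and go to the last safe time whose state is in the same cell. The portion traversed is a loop, possibly of length zero. Move on to the next safe time and repeat. No cell is used twice, so the path splits into $k\le J$ loops alternating with $k+1$ passages.

Given the lengths of the passages, there are at most $(n+1)^{k-1}$ choices for the lengths of the loops. Lemmas 4 and 5(b) yield

$$
u_n\le E_n+\sum_{k=1}^JC^k\Big(\sum_{\ell\ge0}E_\ell\Big)^{k+1}(n+1)^{k-1}\le C(n+1)^{J-1}. \tag{18}
$$

By Lemma 1, a bound of the same form holds for $z_n$.

Next, cut each path only at its first and last safe times. The middle portion is tempered and the outer portions are passages. Lemmas 4 and 5(a) give

$$
1\le u_n\le Ce^{-\theta n/4}+C\sum_{\ell=0}^n(\ell+1)e^{-\theta\ell/4}z_{n-\ell}. \tag{19}
$$

We use the polynomial upper bound on $z$. For a suitable $C_2$ and all large $n$, the first term on the right and the terms with $\ell>C_2\ln n$ add up to at most $1/2$. Hence $z_{n-\ell}\ge1/C$ for some $\ell\le C_2\ln n$. Since $z_{m+1}\ge L^{-\alpha}e^{-p}z_m$, we obtain $z_n\ge C^{-1}(n+1)^{-C}$ for all $n$.

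Thus $z_n$ is bounded above and below by powers of $n+1$. This proves $p=bP(\alpha)$ and Eq. (8). Together with Lemma 1, it also gives $P(\alpha)=P_*$.

Finally, let $\nu$ be any exponent for which Eq. (8) holds. Then $z_n\ge C^{-1}(n+1)^{-\nu}$, and Eq. (19) gives $U\le C(n+1)^\nu$. The population required by Lemma 2 is at most $Ct^{6\nu+1}\Delta^{-2}$. ∎

### E. Standard map

The standard map with kick strength $K>0$ is

$$
\omega'=\omega-\frac K{2\pi}\sin2\pi\varphi,\qquad\varphi'=\varphi+\omega'\pmod1.
$$

At the fixed point $(\varphi,\omega)=(1/2,0)$, its derivative has trace $2+K$. Hence $\Lambda>0$, and **the theorem applies for every $K>0$ and every $\alpha>1$.**

For smaller biases, we use Kozlovski's formula [18]. For smooth area-preserving surface diffeomorphisms, it states that $P(1)$ equals the topological entropy $h_{\rm top}$. If $0<\alpha\le1$, then

$$
\|Df^t\|^\alpha\ge\|Df^t\|\,\big(\max\|Df^t\|\big)^{\alpha-1},
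$$

so $P(\alpha)\ge h_{\rm top}-(1-\alpha)\Lambda$. For $K>4/3$ the map has no rotational invariant circles [19], and this implies $h_{\rm top}>0$ [20]. The theorem then covers all $\alpha>1-h_{\rm top}/\Lambda$. This includes the value $K=7.7$ studied in Ref. [1].

For any map whose Lyapunov exponent is positive on a set of positive area, Jensen's inequality gives $P(\alpha)>0$ for every $\alpha>0$. The theorem then covers all positive biases. A recent preprint announces this property for the standard map at large parameters [21]; none of the preceding statements depends on it.

Negative biases are easy when there are islands with shear-like growth. Suppose that $\|Df^t\|\le Ct$ on a set of positive area. For $\alpha<0$, draw $x$ uniformly and accept it with probability $\|Df^t(x)\|^\alpha\le1$. This gives an exact sample after $O(t^{|\alpha|})$ trials on average.

The algorithm also computes $P(\alpha)$. Take $\Delta=1/4$. By Chebyshev's inequality and Eq. (8), with probability at least $3/4$,

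$$
\big|t^{-1}\ln\hat Z-P(\alpha)\big|\le C\,\frac{\ln(t+1)}{t}.
$$

The cost is therefore polynomial in the inverse accuracy. At $\alpha=1$ this computes the topological entropy, without resolving an entire exponentially long material line as direct methods do [22].

## VI. Conclusions

We have shown that strongly chaotic trajectories of smooth area-preserving torus maps can be drawn from the Lyapunov weighted ensemble at polynomial cost. The algorithm uses only the map and its derivative, and it returns true orbits with a controlled error in distribution. In the same ensemble, shooting with a fixed displacement width has an exponentially small acceptance rate unless $P$ is linear on $[0,\alpha]$.

The degree of the polynomial is governed by the prefactor of $Z_t$. When that prefactor is bounded above and below, $O(t/\Delta^2)$ walkers suffice. This is the case for area-preserving Anosov maps of the torus, by Bowen's estimates [23]. In general, our bound on $\nu$ involves the number of cells in Sec. V C and may be very large. We have not proved that $\nu=0$ for the standard map.

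The analysis assumes exact arithmetic, and we report no numerical tests. It concerns finite time Lyapunov exponents, not the relative Lyapunov indicator used in the simulations of Ref. [1]. It is also restricted to two dimensions, where stretching along an arc forces contraction across it. Whether a comparable guarantee holds for the many-particle systems of Ref. [1] remains open.
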